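# Moduli of log mixed Hodge structures without spaces of SL(2)-orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato, Nakayama and Usui proved that the space $\Gamma\backslash D_\Sigma$ of nilpotent orbits is Hausdorff and, for neat $\Gamma$, is a log manifold classifying log mixed Hodge structures with polarized graded quotients. We give a short proof of their theorem in full. The only asymptotic Hodge theory we use is the one-variable theory of limit mixed Hodge structures. The main step is a finiteness theorem for integral Hodge classes, proved by an induction in linear algebra.

## 1. Introduction

### 1.1. The theorem

We recall the setting of [KNU]. Fix a lattice $V_{\mathbb Z}$, a rational increasing filtration $W$, nondegenerate rational $(-1)^k$-symmetric forms $Q_k$ on $\mathrm{gr}^W_k$, and Hodge numbers. Let $G$ be the automorphism group of $(V,W,(Q_k))$ and $\mathfrak g$ its Lie algebra. Let $\check D$ be the $G_{\mathbb C}$-homogeneous manifold of filtrations with the given graded Hodge numbers that satisfy the first bilinear relations. The open subset $D$ consists of those inducing a polarized Hodge structure on each $\mathrm{gr}^W_k$.

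A *cone* is a sharp cone $\sigma\subset\mathfrak g_{\mathbb R}$ generated by commuting nilpotent elements $R_1,\dots,R_r\in\mathfrak g_{\mathbb Q}$. Write $\sigma^\circ$ for its relative interior and $\sigma_{\mathbb R},\sigma_{\mathbb C}$ for its spans. It is *admissible* if, for each face $\tau$, the relative monodromy filtration $M(N,W)$ exists for $N\in\tau^\circ$ and is independent of $N$. We call this filtration $M(\tau)$.

An operator $N$ is *transversal* to $F\in\check D$ if $NF^p\subset F^{p-1}$ for all $p$. We call $(\sigma,F)$ a *nilpotent orbit* if every $N\in\sigma$ is transversal to $F$ and $\exp(i\sum y_jR_j)F\in D$ when all $y_j$ are large.

Let $\Sigma$ be a *fan*: a set of admissible cones, closed under taking faces, any two of which meet in a common face. Let $\Gamma\subset G_{\mathbb Z}$ be *strongly compatible* with $\Sigma$. This means that $\Gamma$ preserves $\Sigma$ and that each $\sigma\in\Sigma$ is generated by elements of
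$$L_\sigma=\{N\in\sigma_{\mathbb R}:e^N\in\Gamma\}.$$
Thus $L_\sigma$ is a lattice in $\sigma_{\mathbb R}$, and $\exp L_\sigma$ is the group $\Gamma(\sigma)^{\rm gp}$ of [KNU]. The sets $D_\Sigma$ and $D_\Sigma^\sharp$ consist of the pairs $(\sigma,\exp(\sigma_{\mathbb C})F)$ and $(\sigma,\exp(i\sigma_{\mathbb R})F)$ respectively, for nilpotent orbits with $\sigma\in\Sigma$. For the fan of faces of $\sigma$ we write $D_\sigma,D_\sigma^\sharp$.

Let $T_\sigma=\operatorname{Hom}((\sigma\cap L_\sigma)^\vee,\mathbb C)$ be the toric variety with its usual log structure, and $|T_\sigma|$ its nonnegative part. An element $\chi$ of the dual monoid gives a function $q\mapsto q^\chi$. Let $\mathbf e:\sigma_{\mathbb C}\to\sigma_{\mathbb C}/L_\sigma$ be the map to the torus. Every $q\in T_\sigma$ is $\mathbf e(z)0_\tau$ for a unique face $\tau=\sigma(q)$, with $z$ unique modulo $L_\sigma+\tau_{\mathbb C}$. Here $0_\tau^\chi$ is $1$ if $\chi|_\tau=0$ and $0$ otherwise. Put
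$$E_\sigma=\{(\mathbf e(z)0_\tau,F):(\tau,e^zF)\text{ is a nilpotent orbit}\},\qquad E_\sigma^\sharp=E_\sigma\cap(|T_\sigma|\times\check D).$$
Taking the orbit of $e^zF$, with $z$ imaginary in the second case, defines
$$\varphi:E_\sigma\to\exp L_\sigma\backslash D_\sigma,\qquad \varphi^\sharp:E_\sigma^\sharp\to D_\sigma^\sharp .$$

A subset of an fs log analytic space $Z$ becomes a *strong subspace* as follows. Give it the finest topology making all analytic maps into it continuous, and the inverse images of $\mathcal O_Z$ and $\mathcal M_Z$. Spaces locally of this form make up the category $\mathcal B(\log)$. A *log manifold* is locally an open subset of the strong subspace of a log smooth $Z$ on which finitely many log $1$-forms vanish in $\omega^1_z$, the differentials of the log point $z$.

Regard $E_\sigma$ as a strong subspace of $T_\sigma\times\check D$, and give $E_\sigma^\sharp$ the induced topology. Give $\mathcal X=\Gamma\backslash D_\Sigma$ and $D^\sharp_\Sigma$ the final topologies for the maps from all $E_\sigma$ and all $E^\sharp_\sigma$. A function on an open subset of $\mathcal X$ belongs to $\mathcal O$, or to $\mathcal M$, if its pullbacks to all $E_\sigma$ do.

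**Theorem A.**

1. $E_\sigma$ is a log manifold.
2. $\varphi$ is a $\sigma_{\mathbb C}$-torsor in $\mathcal B(\log)$, and $\varphi^\sharp$ is a topological $i\sigma_{\mathbb R}$-torsor.
3. $\Gamma$ acts properly on $D_\Sigma^\sharp$. The spaces $\Gamma\backslash D^\sharp_\Sigma$ and $\mathcal X$ are Hausdorff.
4. If $\Gamma$ is neat, $D^\sharp_\Sigma\to\Gamma\backslash D^\sharp_\Sigma$ is a local homeomorphism.
5. If $\Gamma$ is neat, $\mathcal X$ is a log manifold and $\mathcal X^{\log}=\Gamma\backslash D_\Sigma^\sharp$.

**Theorem B.** If $\Gamma$ is neat, $\mathcal X$ represents the functor $\mathrm{LMH}_\Phi$ on $\mathcal B(\log)$ of log mixed Hodge structures with polarized graded quotients, global monodromy in $\Gamma$ and local monodromy in $\Sigma$.

The functor is recalled in §6.

### 1.2. Previous work and what is new

The pure case is due to Kato and Usui [KU]. Theorems A and B were announced in [KNU] and proved in [III]. The paper [IV] contains corrections to [KU] and supplements to [III], and [V] treats general algebraic groups. The proof in [III] passes through the diagram
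$$D^\sharp_\Sigma\leftarrow D^\sharp_{\Sigma,\rm val}\to D_{\rm SL(2)}\leftarrow D_{\rm SL(2),val}\to D_{\rm BS,val}\to D_{\rm BS}.$$
It needs the several-variable SL(2)-orbit theorems of [CKS] and [KNU08], the spaces constructed in [I] and [II], and the continuity of the second arrow. I know of no earlier proof that avoids this route.

The theorems are not new, but the proof given here is. It uses none of the five auxiliary spaces, no several-variable SL(2)-orbit theorem or norm estimate, and no reduction theory. It does not assume the pure case. It rests on two observations.

* An element of $\Gamma$ carrying one point of $D$ to another is an integral Hodge class of fixed norm in $\operatorname{End}V$. So all the separation statements follow from one finiteness statement, Theorem C below.
* Theorem C has a short inductive proof if one treats all steps $F^p$ of the Hodge filtration together. The induction replaces an integral vector $v$ by the integral vectors $R_jv$ (Lemma 3).

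Theorem C is modelled on Cattani–Deligne–Kaplan [CDK, Theorem 2.16], whose proof uses the several-variable SL(2)-orbit theorem. See [S2] for a refinement and [BP, BPS, S1] for mixed analogues. From [CDK] I take the ideas of separating scales, allowing approximate Hodge classes, and removing the largest scale. Rescaling by gradings comes from [Sch, CKS], and the commutation argument in Lemma 4 from [CK, Proposition 2.6]. Slices, and the description of the strong topology by rapid decay, appear in [KU]. All these steps are proved below.

## 2. Classical input

We use the uniqueness of $M(N,W)$, its compatibility with $\operatorname{Hom}$, and three standard results.

**(H1)** (Deligne; [CKS, 2.13, 2.20].) A real mixed Hodge structure $(M,F)$ has a canonical bigrading $I^{p,q}$ splitting $M$ and $F$. There is a unique real $\delta$, strictly lowering both indices, such that $(M,e^{-i\delta}F)$ is split over $\mathbb R$. These constructions commute with morphisms, tensor products and Tate twists.

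**(H2)** (Schmid [Sch, 6.16]; Deligne [SZ, Appendix]; see [Ka, 5.2.1].) Let $N\in\mathfrak g_{\mathbb R}$ be nilpotent and transversal to $F\in\check D$. Suppose that $e^{iyN}F\in D$ for $y\gg0$ and that $M=M(N,W)$ exists. Then $(M,F)$ is a mixed Hodge structure, the $W_k$ are substructures, and the structure on $\mathrm{gr}^W_k$ is polarized by $(Q_k,N)$.

**(H3)** ([CKS, 3.12].) If a mixed Hodge structure $(M,F)$ is split over $\mathbb R$ and polarized by $(Q,N)$, then $e^{iN}F$ is a Hodge structure polarized by $Q$.

Let $(\sigma,F)$ be a nilpotent orbit with $\sigma$ admissible. Put $M=M(\sigma)$ and $\hat F=e^{-i\delta}F$. Let $Y$ be the real operator acting by $p+q$ on $I^{p,q}(M,\hat F)$. It grades $M$ and preserves $\hat F$.

**Lemma 1.**

(a) $Y$ and $\delta$ preserve $W$. For $N\in\sigma$ we have $[Y,N]=-2N$ and $[\delta,N]=0$.

(b) For $t>0$, the operator $t^{Y/2}$ multiplies $Q_k$ by $t^k$. Hence it preserves $\check D$ and $D$.

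(c) $e^{iN}\hat F\in D$ for all $N\in\sigma^\circ$.

(d) A real vector $v\in M_{2p}\cap F^p$ satisfies $Yv=2pv$. In particular, $M_{2p-1}\cap F^p$ contains no nonzero real vector.

(e) Fix $N\in\sigma^\circ$. There is a constant $C$ with the following property. If $b\in\operatorname{End}V_{\mathbb C}$ preserves $W$, its part $b_+$ of positive $\operatorname{ad}Y$-weight satisfies $|b_+|\le C|[b,N]|$.

*Proof.* By (H2), the following are morphisms of mixed Hodge structures up to twist: the maps $W_k\to V$ and $W_k\to\mathrm{gr}^W_k$, the forms $Q_k$, the elements of $\sigma$, and the map $\mathbb R(-p)\to V$ given by $v$. So (a), (b) and (d) follow from (H1).

The filtrations $F$ and $\hat F$ agree on $\mathrm{gr}^M$, so (H3) applies on each $\mathrm{gr}^W_k$. This gives (c).

For (e), suppose $[b,N]=0$. For small $\epsilon$, the map $1+\epsilon b$ is an automorphism of $(V_{\mathbb C},W,N)$, so it preserves $M$. Hence $b_+=0$. Thus $b\mapsto b_+$ factors linearly through $b\mapsto[b,N]$. ∎

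## 3. The finiteness theorem

Write $O(s^{-\infty})$ for "$O(s^{-m})$ for every $m$". Let $(\sigma,F)$ be a nilpotent orbit, with $\sigma$ admissible and generated by rational $R_1,\dots,R_r$. A sequence in $\check D$ is *tame* for $(\sigma,F)$ if it has the form
$$P_n=\exp\Big(i\sum_jy_{n,j}R_j\Big)a_nF,$$
where
$$y_{n,j}\to+\infty,\qquad a_n\to1\text{ in }G_{\mathbb C},\qquad [a_n,R_j]=O(y_{n,j}^{-\infty}).$$
If $c_n\to c$ in $\sigma_{\mathbb C}$, then $e^{c_n}P_n$ is tame for $(\sigma,e^cF)$: replace $a_n$ by $e^{c_n}a_ne^{-c}$.

**Theorem C.** Let $P_n$ be tame for $(\sigma,F)$.

(a) $P_n\in D$ for all large $n$.

(b) Let $v_n\in V_{\mathbb Z}\cap W_0\cap P_n^0$, with $Q_0(v_n,v_n)$ bounded. Then $v_n$ has a constant subsequence whose value $v$ satisfies $Nv=0$ and $v\in e^{ic}F^0$ for some $N\in\sigma^\circ$ and $c\in\sigma_{\mathbb R}$.

We may pass to subsequences throughout, and we usually omit the index $n$. Rescaling the $R_j$, we assume that they preserve $V_{\mathbb Z}$.

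### 3.1. Separating the scales

Along a subsequence, the vector $y=(y_j)\in\mathbb R^r_{\ge0}$ can be written
$$y=s_1\theta_1+\dots+s_d\theta_d+(\text{a convergent sequence in }\mathbb R_{\ge0}^r).$$
Here the $\theta_k\in\mathbb R^r_{\ge0}$ are constant, $s_{d+1}=1$, and $t_k:=s_k/s_{k+1}\to\infty$ for $1\le k\le d$.

Indeed, if $y$ is unbounded, let $\theta_1=\lim y/|y|$ and subtract the largest multiple $s_1\theta_1$ that leaves $y$ nonnegative. Then $s_1\sim|y|$. The remainder is $o(s_1)$ and has smaller support, so we can repeat.

Absorb the convergent term into $a$ and $F$. This replaces $F$ by some $e^{ic}F$. Put $N_k=\sum_j\theta_{k,j}R_j$. Let $J_k$ be the union of the supports of $\theta_1,\dots,\theta_k$, and let $\sigma_k$ be the cone generated by the $R_j$ with $j\in J_k$. Each $\sigma_k$ is admissible, because the interior of each of its faces lies in the interior of a face of $\sigma$. We have
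$$\sigma_0=0,\qquad\sigma_d=\sigma,\qquad\sigma_{k-1}^\circ+N_k\subset\sigma_k^\circ .$$
For $j\in J_k$ we have $s_k=O(y_j)$, so
$$[a,R_j]=O(s_k^{-\infty})\qquad(j\in J_k).\tag{1}$$

Define nilpotent orbits $(\sigma_k,F_k)$ by descending induction, starting from $F_d=F$. Given $(\sigma_k,F_k)$, let $M^k,\delta_k,\hat F_k,Y_k$ be the data of Lemma 1, and set
$$F_{k-1}=e^{iN_k}\hat F_k .$$
By Lemma 1(a) and (c), $(\sigma_{k-1},F_{k-1})$ is a nilpotent orbit. In particular $F_0\in D$. These data do not depend on $n$.

For $1\le k\le d+1$ define sequences
$$P_{(k)}=\exp\Big(i\sum_{l\ge k}s_lN_l\Big)aF,\qquad g_k=t_k^{Y_k/2}\cdots t_d^{Y_d/2}.$$
Thus $P_{(1)}=P$ and $g_{d+1}=1$. By Lemma 1(a),
$$g_kR=s_k^{-1}Rg_k\qquad(R\in\sigma_k).\tag{2}$$

**Lemma 2.** For $0\le k\le d$ we have $g_{k+1}P_{(k+1)}\to F_k$.

*Proof.* We show that $g_{k+1}P_{(k+1)}=b_kF_k$, where $b_k\to1$ preserves $W$ and $[b_k,R_j]=O(s_l^{-\infty})$ for $j\in J_l$, $l\le k$. For $k=d$ take $b_d=a$.

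Assume the claim for some $k\ge1$. By (2),
$$g_kP_{(k)}=e^{iN_k}t_k^{Y_k/2}b_kF_k=e^{iN_k}b\,\hat F_k,\qquad\text{where } b=\operatorname{Ad}(t_k^{Y_k/2})(b_ke^{i\delta_k}).$$
By Lemma 1(e), the part of $b_k$ of positive $Y_k$-weight is $O(s_k^{-\infty})$. It therefore still tends to $0$ after conjugation by $t_k^{Y_k/2}$. The other components of $b_k-1$ are not enlarged, and $\delta_k$ has negative weights. Hence $b\to1$.

For $j\in J_k$ we have
$$[b,R_j]=t_k\operatorname{Ad}(t_k^{Y_k/2})\big([b_k,R_j]e^{i\delta_k}\big).$$
So the commutators grow by at most a fixed power of $t_k\le s_k$, and their estimates persist. Take $b_{k-1}=e^{iN_k}be^{-iN_k}$. ∎

### 3.2. The main lemma

**Lemma 3.** Let $1\le k\le d+1$ and $p\in\mathbb Z$. Let $v$ be a sequence in $V_{\mathbb Z}$ such that

(i) $s_k^{-p}g_kv$ is bounded;

(ii) $\operatorname{dist}(v,P_{(k)}^p)=O(s_k^{-\infty})$, if $k\le d$.

Then, along a subsequence, $v$ is constant and satisfies $N_lv=0$ and $Y_lv=2pv$ for $k\le l\le d$.

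*Proof.* We use descending induction on $k$. For $k=d+1$, condition (i) says that $v$ is bounded, and we are done.

Let $k\le d$. For $l\ge k$, the operators $g_l^{\pm1}$ and $e^{\pm is_lN_l}$ are bounded by a power of $s_k$. By (i), so is $v$. Such factors do not affect errors of size $O(s_k^{-\infty})$.

*Step 1: the case $N_kv=0$.* In this case $\operatorname{dist}(v,P^p_{(k+1)})=O(s_k^{-\infty})$. Put $u=s_{k+1}^{-p}g_{k+1}v$. It is real, and its distance from $g_{k+1}P^p_{(k+1)}$ tends to $0$. These subspaces tend to $F_k^p$ by Lemma 2.

Condition (i) says that $t_k^{Y_k/2-p}u$ is bounded. So the components of $u$ of $Y_k$-weight greater than $2p$ tend to $0$, and the component of weight $2p$ is bounded. If $u$ were unbounded, a limit of $u/|u|$ would be a nonzero real vector in $M^k_{2p-1}\cap F_k^p$. This contradicts Lemma 1(d).

Thus $v$ satisfies the hypotheses for $k+1$. By induction we may assume that $v$ is constant, with $N_lv=0$ and $Y_lv=2pv$ for $l>k$. Then $u=v$, so $v\in M^k_{2p}\cap F_k^p$. Lemma 1(d) gives $Y_kv=2pv$.

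*Step 2: reduction to Step 1.* We use ascending induction on $p$. For $p\ll0$, condition (i) forces $v\to0$, so $v=0$ eventually.

For $j\in J_k$, the integral sequence $R_jv$ satisfies the hypotheses with $p-1$ in place of $p$. Indeed, (i) follows from (2), and (ii) follows from (1) and $R_jF^p\subset F^{p-1}$. Apply the induction hypothesis to each $R_jv$ and take a real linear combination. We find that $w=N_kv$ is constant along a subsequence, with
$$N_kw=0,\qquad Y_lw=(2p-2)w\quad(l\ge k).$$

Let $x$ be a limit of $s_k^{-p}g_kv$. It is real, and it lies in $e^{iN_k}\hat F_k^p$ by (ii) and Lemma 2. By (2),
$$N_kx=\lim s_k^{1-p}g_kw=w.$$
Therefore
$$x-iw=e^{-iN_k}x\in\hat F_k^p.\tag{3}$$

Applying $N_k$ to (3) gives $w\in\hat F_k^{p-1}$. Since $w$ is real of $Y_k$-weight $2p-2$, it has type $(p-1,p-1)$ in the split structure $(M^k,\hat F_k)$. The projection $\pi$ onto this type is real and kills $\hat F^p_k$. So (3) gives $\pi x=iw$. The left side is real and the right side is imaginary. Hence $w=0$, and Step 1 applies. ∎

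### 3.3. Proof of Theorem C

By Lemma 2, $g_1P\to F_0\in D$. Since $g_1$ preserves $\check D$ and $D$, this proves (a).

For (b), note that $g_1$ preserves $W$ and $Q_0$. If $g_1v$ were unbounded, a limit of $g_1v/|g_1v|$ would be a nonzero real vector $x\in W_0\cap F_0^0$ with $Q_0(x,x)=0$. The form $Q_0$ is definite on real classes of type $(0,0)$, so $x\in W_{-1}\cap F_0^0$. This is impossible in the mixed Hodge structure $(W,F_0)$.

So Lemma 3 applies with $k=1$ and $p=0$. Along a subsequence, $v$ is constant and is killed by every $N_l$, hence by $\sum N_l\in\sigma^\circ$. Then $v\in aF^0$, and in the limit $v\in F^0$. This proves (b), since $F$ was replaced by $e^{ic}F$ in §3.1. ∎

## 4. Charts

We use two formal properties of strong subspaces. First, a morphism in $\mathcal B(\log)$ whose image lies in a strong subspace factors through it. Second, forming strong subspaces commutes with passing to open subsets and with products by $\mathbb C^m$. The assertion on products holds because the product of a quotient map with a locally compact space is a quotient map.

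### 4.1. Elementary maps

Let $\tilde E_\sigma\supset E_\sigma$ be the strong subspace of pairs $(q,F)$ such that $\sigma(q)$ is transversal to $F$.

It is a log manifold. Indeed, locally on $\check D$, transversality of $N\in\sigma_{\mathbb C}$ is given by finitely many equations $\lambda(F)(N)=0$, with $\lambda$ holomorphic and $\sigma_{\mathbb C}^*$-valued. Identify $\sigma^*_{\mathbb C}$ with the invariant log $1$-forms on $T_\sigma$. Then $\lambda$ is a log $1$-form, and its image in $\omega^1_{(q,F)}=\sigma(q)_{\mathbb C}^*$ is the restriction of $\lambda(F)$.

The sheaves $\mathcal O$ and $\mathcal M$ on $\tilde E_\sigma$ are sheaves of functions. This is because $T_\sigma$ is normal and every point is the centre of an analytic disc lying otherwise in the open set $\{\sigma(q)=0\}$.

The following *elementary maps* preserve the spaces $\tilde E$ and $E$ and commute with the maps to $\mathcal X$:

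* the action $z\cdot(q,F)=(\mathbf e(z)q,e^{-z}F)$ of $\sigma_{\mathbb C}$;
* the natural map $\iota:T_\tau\times\check D\to T_\sigma\times\check D$, for a face $\tau$ of $\sigma$;
* the isomorphism $T_\sigma\times\check D\to T_{\operatorname{Ad}(\gamma)\sigma}\times\check D$ given by $\gamma\in\Gamma$.

Moving $q$ to $0_{\sigma(q)}$ shows that the fibres of $\varphi$ are the $\sigma_{\mathbb C}$-orbits and the fibres of $\varphi^\sharp$ are the $i\sigma_{\mathbb R}$-orbits.

Write $L_\sigma=L'\oplus L_\tau$. The open subset $\{\sigma(q)\subset\tau\}$ of $T_\sigma$ is $(L'_{\mathbb C}/L')\times T_\tau$. Hence
$$\kappa:L'_{\mathbb C}\times\tilde E_\tau\to\tilde E_\sigma,\qquad(z,\xi)\mapsto z\cdot\iota(\xi),$$
is a local isomorphism onto the part over this open subset. The inverse image of $E_\sigma$ is $L'_{\mathbb C}\times E_\tau$, and that of $E^\sharp_\sigma$ is $(L'+iL'_{\mathbb R})\times E^\sharp_\tau$. In particular, $\kappa$ restricts to an open embedding $iL'_{\mathbb R}\times E_\tau^\sharp\to E_\sigma^\sharp$.

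### 4.2. The slice at a nilpotent orbit

Fix a nilpotent orbit $(\sigma,F)$ with $\sigma\in\Sigma$. By (H2), $(M(\sigma),F)$ induces a mixed Hodge structure on $\mathfrak g$. Put $\mathfrak g^p=\bigoplus_qI^{p,q}\mathfrak g$ and $\mathfrak q=\bigoplus_{p<0}\mathfrak g^p$. Then $\sigma_{\mathbb C}\subset\mathfrak g^{-1}$. Let $\mathfrak s$ be the sum of $\bigoplus_{p\le-2}\mathfrak g^p$ and a complement of $\sigma_{\mathbb C}$ in $\mathfrak g^{-1}$.

The subspace $\mathfrak s$ is an ideal of $\mathfrak q$, so $\exp\mathfrak q=\exp\sigma_{\mathbb C}\ltimes\exp\mathfrak s$. The algebra $\mathfrak q$ is complementary to the isotropy algebra $F^0\mathfrak g$. If $g\in\exp\mathfrak q$ fixes $F$, then $g-1$ preserves $F$ and strictly lowers the $p$-grading, so $g=1$. Therefore
$$\sigma_{\mathbb C}\times\mathfrak s\to\check D,\qquad(z,X)\mapsto e^ze^XF,\tag{4}$$
is an open immersion. The same argument shows that it is injective on points with values in any $\mathbb C$-algebra.

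Define the strong subspace
$$U=\{(q,X)\in T_\sigma\times\mathfrak s:[e^X,N]=0\text{ for all }N\in\sigma(q)\},\qquad o=(0_\sigma,0).$$
As in §4.1, $U$ is a log manifold whose sheaves are sheaves of functions. We identify $(q,X)$ with $(q,e^XF)$.

**Lemma 4.** The action defines an open immersion $\sigma_{\mathbb C}\times U\to\tilde E_\sigma$.

*Proof.* For $N\in\sigma$ we have $e^{-X}Ne^X-N\in\bigoplus_{p\le-2}\mathfrak g^p$. Transversality of $N$ to $e^ze^XF$ says that this element lies in $F^{-1}\mathfrak g$, that is, that it vanishes. Now apply (4). ∎

Choose nonzero generators $R_j\in L_\sigma$ of $\sigma$, and a finite set $\Xi$ of nonzero generators of $(\sigma\cap L_\sigma)^\vee$. Put
$$h_j(q)=\min\Big\{-\tfrac1{2\pi}\log|q^\chi|:\chi\in\Xi,\ \chi(R_j)>0\Big\}.$$
This is $+\infty$ exactly when $R_j\in\sigma(q)$. With the convention $\infty\cdot0=0$, define a decreasing sequence of sets containing $o$:
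$$U_n=\big\{(q,X)\in U:\ |X|<1/n,\ \ h_j(q)>n,\ \ h_j(q)^n\,|[e^X,R_j]|<1\text{ for all }j\big\}.$$

Call $y\in\sigma_{\mathbb R}$ a *height* of $q$ if $q=\mathbf e(x+iy)0_{\sigma(q)}$ for some $x\in\sigma_{\mathbb R}$. The heights form a coset of $\sigma(q)_{\mathbb R}$. Call $y$ *$n$-deep* if $\chi(y)\ge n$ for all $\chi\in\Xi$. If $(q,X)\in U_n$, any height of $q$ becomes $n$-deep after adding a combination of generators of $\sigma(q)$ with sufficiently large coefficients.

**Lemma 5.**

(a) $U_n$ is open in $U$.

(b) If $(q_n,X_n)\in U_n$ and $y_n$ is an $n$-deep height of $q_n$, then $e^{iy_n}e^{X_n}F$ is tame for $(\sigma,F)$.

(c) $U_n\subset E_\sigma$ for large $n$.

*Proof.* (a) Pull back to an analytic space mapping into $U$. There $[e^X,R_j]$ vanishes on the common zeros of the $q^\chi$ with $\chi(R_j)>0$. By the analytic Nullstellensatz, locally $|[e^X,R_j]|^m\le Ce^{-2\pi h_j}$ for some $m$ and $C$. So $h_j^n|[e^X,R_j]|$ is continuous, and the preimage of $U_n$ is open.

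(b) There is a fixed $\epsilon>0$ with $y_n-\epsilon n\sum R_j\in\sigma$. So we can write $y_n=\sum y_{n,j}R_j$ with $y_{n,j}\ge\epsilon n$. If $\chi(R_j)>0$, then
$$y_{n,j}\le\chi(y_n)\le-\tfrac1{2\pi}\log|q_n^\chi|.$$
Hence $y_{n,j}\le h_j(q_n)$ and $|[e^{X_n},R_j]|\le y_{n,j}^{-n}$.

(c) Suppose $(q_n,X_n)\in U_n\setminus E_\sigma$ for all $n$. Transversality holds, so the positivity condition fails. Since $\exp\sigma_{\mathbb R}$ preserves $D$, there is an $n$-deep height $y_n$ with $e^{iy_n}e^{X_n}F\notin D$. This contradicts (b) and Theorem C(a). ∎

**Proof of A(1).** By Lemmas 4 and 5, $E_\tau$ is a neighbourhood in $\tilde E_\tau$ of each of its points $(0_\tau,F)$. Every point of $E_\sigma$ is obtained from such a point by the $\tau_{\mathbb C}$-action and $\kappa$. So $E_\sigma$ is open in the log manifold $\tilde E_\sigma$. ∎

### 4.3. Slices as charts

From now on $n$ is large. Let $\psi:U_n\to\mathcal X$ be the natural map. Put $U_n^\sharp=U_n\cap E^\sharp_\sigma$, and define $\psi^\sharp:\sigma_{\mathbb R}\times U_n^\sharp\to D^\sharp_\Sigma$ by
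$$\psi^\sharp(x,q,X)=\varphi^\sharp(q,e^xe^XF)=\big(\sigma(q),\{e^{x+iy}e^XF:y\text{ a height of }q\}\big).$$
By (4), both $\psi^\sharp$ and $\varphi|_{U_n}$ are injective.

**Lemma 6.** The map $\psi^\sharp$ is an open embedding. The map $\psi$ is open. If $\psi$ is injective, it is an open immersion of log ringed spaces.

*Proof.* Suppose $\xi\in E_\sigma$ and $\xi'\in E_{\sigma'}$ have the same image in $\mathcal X$, and let $\tau,\tau'$ be their cones. Near $\xi'$, compose the following maps:

* a local inverse of $\kappa$, followed by the projection to $E_{\tau'}$;
* a suitable $\gamma:E_{\tau'}\to E_\tau$;
* the map $\iota:E_\tau\to E_\sigma$;
* translation by a suitable element of $\sigma_{\mathbb C}$.

This gives a germ of a morphism $(E_{\sigma'},\xi')\to(E_\sigma,\xi)$ over $\mathcal X$. If $\xi\in U_n$, follow it by the projection $\sigma_{\mathbb C}\times U_n\to U_n$ of Lemma 4. Thus near $\xi'$ the map $E_{\sigma'}\to\mathcal X$ lifts to a morphism into $U_n$ sending $\xi'$ to $\xi$.

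By the definition of the topology of $\mathcal X$, it follows that $\psi$ is open. If $\psi$ is injective, it also follows that a function $f$ is in $\mathcal O_{\mathcal X}$ or $\mathcal M_{\mathcal X}$ exactly when $f\circ\psi$ is in $\mathcal O_{U_n}$ or $\mathcal M_{U_n}$.

For $\psi^\sharp$, intersect the open immersion of Lemma 4 with $E_\sigma^\sharp$. This gives an open embedding
$$i\sigma_{\mathbb R}\times(\sigma_{\mathbb R}\times U_n^\sharp)\to E_\sigma^\sharp,\qquad(ib,x,q,X)\mapsto ib\cdot(q,e^xe^XF),\tag{5}$$
since the right side equals $(ib-x)\cdot(\mathbf e(x)q,e^XF)$. The same lifting argument, with $\gamma=1$ and imaginary translations, shows that the continuous injection $\psi^\sharp$ is open. ∎

## 5. Separation and the proof of Theorem A

Take slices at two nilpotent orbits $(\sigma,F)$ and $(\sigma',F')$, and compact sets $K\subset\sigma_{\mathbb R}$ and $K'\subset\sigma'_{\mathbb R}$. Put
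$$\Gamma_n=\{\gamma\in\Gamma:\gamma\psi^\sharp(K\times U_n^\sharp)\cap\psi'^\sharp(K'\times U_n'^\sharp)\ne\emptyset\}.$$

**Proposition 7.** For large $n$ the set $\Gamma_n$ is finite, and each of its elements carries a point of $\psi^\sharp(K\times\{o\})$ into $\psi'^\sharp(K'\times\{o'\})$.

*Proof.* The sets $\Gamma_n$ decrease. So it suffices to show that every sequence $\gamma_n\in\Gamma_n$ has a constant subsequence whose value has the stated property.

Choose points with $\gamma_n\psi^\sharp(x_n,q_n,X_n)=\psi'^\sharp(x'_n,q'_n,X'_n)$. Then $\operatorname{Ad}(\gamma_n)\sigma(q_n)=\sigma'(q_n')$, and there are heights $y_n,y_n'$ such that $\gamma_nP_n=P_n'$, where
$$P_n=e^{x_n+iy_n}e^{X_n}F,\qquad P'_n=e^{x'_n+iy'_n}e^{X'_n}F'.$$
Add to $y_n$ a large multiple $u_n$ of an interior point of $\sigma(q_n)$, and add $\operatorname{Ad}(\gamma_n)u_n$ to $y'_n$. This preserves the equation and makes both heights $n$-deep. We may assume that $x_n\to x$ and $x'_n\to x'$. By Lemma 5(b), $P_n$ and $P_n'$ are tame for $(\sigma,e^xF)$ and $(\sigma',e^{x'}F')$.

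Give $\operatorname{End}V$ its induced weight filtration and graded polarizations. Let $\sigma\times\sigma'$ act on it by $(N,N')v=N'v-vN$. This cone is admissible, and the filtrations $\operatorname{Hom}(P_n,P'_n)$ are tame for the nilpotent orbit
$$\big(\sigma\times\sigma',\ \operatorname{Hom}(e^xF,e^{x'}F')\big).$$
The element $\gamma_n$ is integral and lies in $W_0\cap\operatorname{Hom}(P_n,P_n')^0$. The polarization of $\mathrm{gr}_0^W\operatorname{End}V$ is $\operatorname{tr}(A^\dagger B)$, where $\dagger$ is the adjoint for the forms $Q_k$. Since $\gamma_n$ preserves these forms, $Q_0(\gamma_n,\gamma_n)=\dim V$.

By Theorem C(b), $\gamma_n=\gamma$ along a subsequence, and
$$N'\gamma=\gamma N,\qquad\gamma e^{x+ic}F=e^{x'+ic'}F'$$
for some $N\in\sigma^\circ$, $N'\in\sigma'^\circ$, $c\in\sigma_{\mathbb R}$ and $c'\in\sigma'_{\mathbb R}$. The cones $\operatorname{Ad}(\gamma)\sigma$ and $\sigma'$ of the fan share an interior point, so they are equal. Hence $\gamma\psi^\sharp(x,o)=\psi'^\sharp(x',o')$. ∎

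Let $p,p'\in D_\Sigma$ be the points given by the two nilpotent orbits. Let $\Omega_n\subset D_\Sigma$ be the image of $\psi^\sharp(\sigma_{\mathbb R}\times U_n^\sharp)$. Its preimage in $D^\sharp_\Sigma$ is exactly $\psi^\sharp(\sigma_{\mathbb R}\times U_n^\sharp)$, and its quotient by $\exp L_\sigma$ is $\varphi(U_n)$.

Choose $K,K'$ with $K+L_\sigma=\sigma_{\mathbb R}$ and $K'+L_{\sigma'}=\sigma'_{\mathbb R}$. Since $e^l\psi^\sharp(x,u)=\psi^\sharp(x+l,u)$ for $l\in L_\sigma$, Proposition 7 gives, for large $n$,
$$\gamma\Omega_n\cap\Omega_n'\ne\emptyset\ \Longrightarrow\ \gamma\in\exp(L_{\sigma'})\,\Gamma_n\exp(L_\sigma)\ \Longrightarrow\ \gamma p=p'.\tag{6}$$

**Proof of A(3) and A(4).** Every point of $D_\Sigma^\sharp$ is $\psi^\sharp(0,o)$ for some slice. Given two points, apply Proposition 7 with $K,K'$ neighbourhoods of $0$. It gives neighbourhoods of the two points such that only finitely many translates of the first meet the second.

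If the points have different images in $D_\Sigma$, then $1\notin\Gamma_n$, so these neighbourhoods are disjoint. Otherwise both points lie in one chart $\psi^\sharp(\sigma_{\mathbb R}\times U^\sharp_n)$, which is open and Hausdorff. Thus $D_\Sigma^\sharp$ is Hausdorff and the action is proper. Hence $\Gamma\backslash D_\Sigma^\sharp$ is Hausdorff.

If $p,p'$ are not $\Gamma$-equivalent, (6) shows that the open sets $\psi(U_n)$ and $\psi'(U'_n)$ are disjoint. So $\mathcal X$ is Hausdorff.

A neat group is torsion-free, so its proper action is free. This proves (4). ∎

**Proof of A(5).** Apply (6) with the two slices equal. The stabilizer of $p$ normalizes $\exp L_\sigma$, so it contains $\exp L_\sigma$ with finite index. Thus, if $\gamma p=p$, some positive power of $\gamma$ lies in $\exp L_\sigma$. By neatness $\gamma$ is unipotent, and then $\log\gamma\in L_\sigma$. Hence, for large $n$,
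$$\gamma\Omega_n\cap\Omega_n\neq\emptyset\ \Longrightarrow\ \gamma\in\exp L_\sigma.\tag{7}$$
Since $\varphi|_{U_n}$ is injective, so is $\psi$. By Lemma 6, the log manifolds $U_n$ form an open cover of $\mathcal X$.

We have $T_\sigma^{\log}=(\sigma_{\mathbb R}/L_\sigma)\times|T_\sigma|$. The compact torus acts continuously on $E_\sigma$ and on $U_n$ through the coordinate $q$. Therefore
$$E_\sigma^{\log}=(\sigma_{\mathbb R}/L_\sigma)\times E_\sigma^\sharp,\qquad U_n^{\log}=(\sigma_{\mathbb R}/L_\sigma)\times U_n^\sharp .$$
Define $E_\sigma^{\log}\to\Gamma\backslash D_\Sigma^\sharp$ by $(x,q,F)\mapsto\varphi^\sharp(q,e^xF)$. On $U_n^{\log}$ this map is induced by $\psi^\sharp$. By Lemma 6 and (7), it identifies $U_n^{\log}$ homeomorphically with the preimage of $\psi(U_n)$.

These maps are invariant under the elementary maps. By the proof of Lemma 6, they are therefore compatible with changes of chart. They glue to a homeomorphism $\mathcal X^{\log}\to\Gamma\backslash D^\sharp_\Sigma$ over $\mathcal X$. ∎

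**Proof of A(2).** Apply the preceding results to the fan of faces of $\sigma$ and the neat group $\exp L_\sigma$. By A(5), the target of $\varphi$ lies in $\mathcal B(\log)$. Take a slice $U_n$ at a nilpotent orbit $(\tau,F)$, where $\tau$ is a face of $\sigma$.

Combining $\kappa$ with (5) for $\tau$ gives an equivariant open embedding
$$i\sigma_{\mathbb R}\times(\tau_{\mathbb R}\times U_n^\sharp)\to E_\sigma^\sharp.$$
Its image is the full preimage of the chart, since the fibres of $\varphi^\sharp$ are orbits. So $\varphi^\sharp$ is a torsor.

Likewise, by $\kappa$ and Lemma 4, the map
$$\sigma_{\mathbb C}\times U_n\to\varphi^{-1}(\psi(U_n)),\qquad(z,u)\mapsto z\cdot\iota(u),$$
is an equivariant surjective local isomorphism. It remains to prove that it is injective.

Suppose $z\cdot\iota(u)=\iota(u')$. Since $\psi$ is injective, $u=u'$; write $u=(q,X)$. As $\mathbf e(z)$ fixes $\iota(q)$, we have $z\in l+\tau(q)_{\mathbb C}$ for some $l\in L_\sigma$. As $e^z$ fixes $e^XF$, the element $e^l$ fixes a point of $\Omega_n$. By (7) for the slice at $(\tau,F)$, we get $l\in L_\tau$. So $z\in\tau_{\mathbb C}$, and $z=0$ by Lemma 4. ∎

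## 6. Proof of Theorem B

Let $\Gamma$ be neat. For $S\in\mathcal B(\log)$ put $\bar{\mathcal M}=\mathcal M/\mathcal O^\times$. We use the following basic facts about $\varpi:S^{\log}\to S$ ([KN]; [KU, §2.2]).

* The map $\varpi$ is proper. Its fibre over $s$ is a torus with fundamental group $\operatorname{Hom}(\bar{\mathcal M}_s^{\rm gp},\mathbb Z)$.
* For $t$ over $s$, the ring $\mathcal O_t^{\log}$ is a polynomial ring over $\mathcal O_s$ in logarithms of lifts of a basis of $\bar{\mathcal M}_s^{\rm gp}$.
* $\varpi_*\mathcal O^{\log}=\mathcal O$.

An element of $\mathrm{LMH}_\Phi(S)$ is an isomorphism class of the following data [KNU, §3]: a local system $(H_{\mathbb Z},W,(Q_k))$ on $S^{\log}$, a section $\mu$ of $\Gamma\backslash\mathrm{Isom}((H_{\mathbb Z},W,Q),(V_{\mathbb Z},W,Q))$, and a filtration $\mathcal F$ of $\mathcal O^{\log}\otimes H_{\mathbb Z}$ of the prescribed ranks. We identify stalks with $V_{\mathbb Z}$ by representatives of $\mu$. The *monodromy cone* at $s$ is generated by the logarithms of the monodromy of $\operatorname{Hom}(\bar{\mathcal M}_s,\mathbb N)$. The data are *of type $\Phi$* if the following hold.

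**(L0)** The filtered module $(\mathcal O^{\log}\otimes H_{\mathbb Z},\mathcal F)$ and its $W$-graded quotients come from vector bundles on $S$ filtered by subbundles. The first bilinear relations hold.

**(L1)** On each log point $s$, the monodromy cone is admissible and Griffiths transversality holds. Sufficiently twisted specializations of $\mathcal F$ lie in $D$, and form mixed Hodge structures with the relative monodromy filtrations of the faces.

**(L2)** The monodromy cone at $s$ lies in a member of $\Sigma$. The smallest such member forms a nilpotent orbit with the specializations of $\mathcal F$.

A specialization is a $\mathbb C$-algebra map $\alpha:\mathcal O^{\log}_t\to\mathbb C$. It is sufficiently twisted if $\exp\alpha(\log m)$ is small for $m$ in a fixed finite set of nonunits generating $\bar{\mathcal M}_s$. The orbit in (L2) defines a point of $\mathcal X$, the *period* at $s$.

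### 6.1. Local form

Let $f=(q,F):S\to T_\sigma\times\check D$ be a morphism. Locally on $S^{\log}$ choose $z\in\mathcal O^{\log}\otimes\sigma_{\mathbb C}$ with $\chi(z)=(2\pi i)^{-1}\log q^\chi$ for all $\chi$. Take the constant sheaf $V_{\mathbb Z}$, the identity level structure, and the filtration $e^zF$. Two choices of $z$ differ by some $l\in L_\sigma$, and we glue by $e^l$. This defines data $H(f)$ satisfying (L0), compatibly with pullback. With the sign convention of [KU], the monodromy along $l$ is $e^l$.

**Lemma 8.** The data $H(f)$ are of type $\Phi$ if and only if $f(S)\subset E_\sigma$. In that case the period at $s$ is the image of $f(s)$. Every object of type $\Phi$ is locally of this form.

*Proof.* Let $\tau=\sigma(q(s))$. The monodromy cone at $s$ lies in $\tau$, so it is admissible. A character $\chi$ vanishes on it exactly when $q^\chi(s)\ne0$. Thus its interior lies in $\tau^\circ$, and $\tau$ is the smallest member of $\Sigma$ containing it. The specializations of $\mathcal F$ have the form $e^zF(s)$ with $q(s)=\mathbf e(z)0_\tau$. So (L2) says exactly that $f(s)\in E_\sigma$, and the period is as stated.

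Condition (L1) then follows. Griffiths transversality on the log point is transversality of the monodromy cone to $F(s)$, because $\nabla(e^zv)=dz\cdot e^zv$ for constant $v$. Sufficient twisting moves $z$ by an element of $\tau_{\mathbb C}$ whose imaginary part is deep inside $\tau$. Then $e^zF(s)$ lies in $D$ and forms a nilpotent orbit with every face of $\tau$, so (H2) applies.

Now let $H$ be of type $\Phi$. Fix $t$ over $s$, a representative of $\mu_t$, and the cone $\sigma$ of (L2). Monodromy gives a map $\operatorname{Hom}(\bar{\mathcal M}_s,\mathbb N)\to\sigma\cap L_\sigma$. Dualize it and compose with a splitting $\bar{\mathcal M}_s\to\mathcal M_s$. This defines a morphism $q:S\to T_\sigma$ near $s$.

The local system attached to $q$ has the same monodromy on $\varpi^{-1}(s)$ as $H_{\mathbb Z}$. So the two are isomorphic on this fibre, compatibly with $W$, $Q$ and $\mu$. By properness of $\varpi$, they are isomorphic over a neighbourhood of $s$.

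Over that neighbourhood, $e^{-z}$ gives a single-valued trivialization $\mathcal O^{\log}\otimes H_{\mathbb Z}\cong\mathcal O^{\log}\otimes V_{\mathbb Z}$ respecting $W$ and $Q$. Apply $\varpi_*$. By (L0), the filtration $e^{-z}\mathcal F$ comes from a morphism $F:S\to\check D$. Hence $H\cong H(q,F)$. ∎

### 6.2. Representability

An automorphism of an object of type $\Phi$ acts on each stalk by an element of $\Gamma$ fixing a point of $D$, namely a sufficiently twisted specialization. By A(3) and neatness it is the identity. So local isomorphisms glue uniquely, and $\mathrm{LMH}_\Phi$ is a sheaf.

Each $E_\sigma$ carries the tautological object $H(E_\sigma\hookrightarrow T_\sigma\times\check D)$. The elementary maps preserve these objects. Indeed, the action morphism and $\iota$ leave $e^zF$ unchanged, while $\gamma$ changes only the representative of the level structure. By the proof of Lemma 6, the restrictions to the charts $U_n$ glue to an object $\mathcal H$ on $\mathcal X$, which pulls back to the tautological object on each $E_\sigma$. By Lemma 8, the map of sheaves
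$$\operatorname{Mor}(S,\mathcal X)\to\mathrm{LMH}_\Phi(S),\qquad f\mapsto f^*\mathcal H,$$
is locally surjective.

It remains to prove injectivity. Suppose $f_1^*\mathcal H\cong f_2^*\mathcal H$. Comparing periods shows that $f_1$ and $f_2$ agree on points. Near a point $s$, both therefore factor through the slice at a nilpotent orbit $(\sigma,F)$, with $f_1(s)=f_2(s)=o$. Write $f_i=(q_i,X_i)$, and choose logarithms $z_i$ of $q_i$ as in §6.1 at a point $t$ over $s$. At $t$ the isomorphism is an element $\gamma\in\Gamma$ that intertwines the monodromies and satisfies
$$\gamma e^{z_1}e^{X_1}F=e^{z_2}e^{X_2}F\qquad\text{over }\mathcal O_t^{\log}.$$

Both monodromy cones meet $\sigma^\circ$, so $\operatorname{Ad}(\gamma)\sigma=\sigma$. Specializing the equation shows that $\gamma$ fixes $(\sigma,\exp(\sigma_{\mathbb C})F)$. By (7), $\gamma\in\exp L_\sigma$. Changing the choice of $z_1$, we may assume $\gamma=1$.

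The map (4) is injective on $\mathcal O^{\log}_t$-valued points, so $z_1=z_2$ and $X_1=X_2$. Exponentiating gives $q_1^\chi=q_2^\chi$ in $\mathcal M_s$ for all $\chi$. Hence $f_1=f_2$ near $s$ as log morphisms.

Thus $f\mapsto f^*\mathcal H$ is an isomorphism of functors. By Lemma 8, its inverse is the period map. ∎
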